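\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{dsfont}
\usepackage{booktabs}
\usepackage[margin=1in]{geometry}
\usepackage{natbib}
\usepackage[colorlinks=true,linkcolor=blue,urlcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\one}{\mathds{1}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\title{Minimax optimal submatrix detection: A short proof by centering the overlaps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
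Suppose that a $d_1\times d_2$ matrix is observed in standard Gaussian noise, and that its mean is either zero or supported on an unknown $s_1\times s_2$ submatrix whose entries are at least $\mu$. Knight and Chhor determined, up to constants, the smallest $\mu$ at which the two hypotheses can be told apart, for all values of $s_1,s_2,d_1,d_2$. Their proof goes through many parameter regimes. We give a short proof of their full theorem, including the guarantee for their test, with explicit constants. For the lower bound, we center the row and column overlaps in the second moment of the likelihood ratio. This leaves three random terms, one for each term of the rate, and H\"older's inequality combines them with no division into regimes. For the upper bound, one lemma covers all of the constituent tests.
\end{abstract}

\section{Introduction}\label{sec_intro}

The minimax theory of signal detection asks how strong a structured signal must be before some test can separate it from noise \citep{ingster2003,baraud2002}. For a signal carried by a submatrix, \citet{butucea2013} found the asymptotic answer under a balance condition on the two sides of the submatrix. \citet{knight2026} recently removed all conditions and obtained the non-asymptotic rate. Their formula is compact, but its proof is long. Our purpose is to derive it by a short argument that also explains its shape.

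The data consist of a matrix
\[
\Y=\X+\mathbf E\in\R^{d_1\times d_2},
\]
where $\X$ is deterministic and $\mathbf E$ has independent $N(0,1)$ entries. We write $\pr_\X$ for the law of $\Y$. Fix integers $1\le s_1\le d_1$ and $1\le s_2\le d_2$. For $\mu>0$, let $\Theta(\mu)$ be the set of matrices whose entries are at least $\mu$ on $S_1\times S_2$ and zero elsewhere, for some sets $S_1$ of $s_1$ rows and $S_2$ of $s_2$ columns. The hypotheses are
\[
H_0:\ \X=0\qquad\text{against}\qquad H_1(\mu):\ \X\in\Theta(\mu).
\]

\begin{definition}
The \emph{risk} of a test $\Delta=\Delta(\Y)\in\{0,1\}$ and the \emph{minimax risk} are
\[
\cR(\Delta,\mu)=\pr_0(\Delta=1)+\sup_{\X\in\Theta(\mu)}\pr_\X(\Delta=0),\qquad \cR^*(\mu)=\inf_\Delta\cR(\Delta,\mu).
\]
\end{definition}

\begin{definition}
For a level $\eta\in(0,1)$, the \emph{minimax separation rate} is $\mu^*=\inf\{\mu>0:\cR^*(\mu)<\eta\}$.
\end{definition}

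\subsection{Prior work}

\citet{butucea2013} located the detection boundary, with its exact constant, when all four parameters diverge and $s_1\log(d_1/s_1)\asymp s_2\log(d_2/s_2)$, among other conditions. They used a sum test, a scan test and a truncated second moment. \citet{goswami2026} obtained the asymptotics of the risk on both sides of this boundary for submatrices with comparable sides.

The closest work is \citet{knight2026}. The theorem proved here is theirs, as are the tests. We also start the lower bound as they do, from the untruncated second moment under the uniform prior. A companion paper treats bipartite graphs by a similar method \citep{chhor2025}. The recent preprint \citet{blocks2026} studies heterogeneous Gaussian blocks. It includes a direct argument for a single rectangle and a lower bound based on factorial moments. We have seen only excerpts of it, and so do not attempt a detailed comparison.

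Several of our tools are well known. Sub-Gaussian bounds on an overlap are used to control second moments by \citet{perry2018}. Exponential moments of quadratic expressions involving hypergeometric variables appear in \citet{hajek2015} and \citet{cai2020}. Our inequality \eqref{eq_subg} is a crude form of the fact that a Bernoulli variable with small mean $p$ has sub-Gaussian variance proxy of order $1/\log(1/p)$ \citep{kearns1998,buldygin2013}. Linearizing a square with an auxiliary Gaussian variable is a textbook device \citep[Chapter 2]{wainwright2019}. The truncated $\chi^2$ statistic comes from \citet{collier2017}, and the tail bound in our Lemma~\ref{lem_trunc} is a variant of Lemma 5 of \citet{liu2021}.

Apart from textbook inequalities, the only result we use without proof is the comparison between sampling with and without replacement of \citet{hoeffding1963}, stated in Appendix~\ref{app_lb}.

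\subsection{Our contributions}

\begin{enumerate}
\item We prove the lower bound by one computation that is valid for all $s_1,s_2,d_1,d_2$. The key step is to split the product of the two overlaps into two main effects and an interaction, each of which is matched to one term of the rate.
\item We prove the upper bound for the same test as \citet{knight2026}. A pointwise inequality for the truncated square replaces the mean and variance calculations under the alternative. The comparison between the rate of the test and the minimax rate takes one display.
\item All constants are explicit.
\end{enumerate}

Section~\ref{sec_main} states the theorem and Section~\ref{sec_ub} describes the test. Section~\ref{sec_comparison} compares the two proofs, and Section~\ref{sec_discussion} comments on the method. The complete proofs are in Appendices~\ref{app_lb}--\ref{app_tech}.

\subsection{Notation}

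Let $[d]=\{1,\dots,d\}$, and let $\cP_s(d)$ be the family of its $s$-element subsets. The symbols $\land$ and $\lor$ stand for minimum and maximum, and $\one$ for an indicator. Logarithms are natural. For $i\in\{1,2\}$ we put
\[
a_i=\frac{s_i^2}{d_i}\in(0,s_i],\qquad L_i=\log\left(e\binom{d_i}{s_i}\right)\ge1 .
\]

\section{Main result}\label{sec_main}

The rate is built from the positive quantities
\begin{equation}\label{eq_rates}
\psi_{12}=\frac1{s_1}\log\left(1+\frac{L_1}{a_2}\right),\qquad
\phi_{12}=\frac1{a_1}\log\left(1+\frac1{a_2}\right),
\end{equation}
and from $\psi_{21},\phi_{21}$, in which the indices $1$ and $2$ are exchanged. Set
\[
R=(\psi_{12}+\psi_{21})\land\phi_{12}\land\phi_{21},\qquad K=48+12\log(3/\eta).
\]
The following is Theorem 1 of \citet{knight2026}, with values supplied for its constants.

\begin{theorem}\label{thm_main}
For every $\eta\in(0,1)$ and all integers $1\le s_1\le d_1$ and $1\le s_2\le d_2$:
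\begin{enumerate}
\item $(\mu^*)^2\ge\frac{1}{10}(1-\eta)^2R$.
\item If $\mu^2\ge48eKR$, then the test $\Delta^*$ in \eqref{eq_test} satisfies $\cR(\Delta^*,\mu)<\eta$. In particular, $(\mu^*)^2\le48eKR$.
\end{enumerate}
\end{theorem}

Here is the idea behind the first claim. Draw two supports independently and uniformly, and let $W_1$ and $W_2$ be the numbers of rows and of columns that they share. These overlaps have means $a_1$ and $a_2$, and the second moment of the likelihood ratio equals $\EE e^{\mu^2W_1W_2}$. With $U_i=W_i-a_i$, we have
\begin{equation}\label{eq_split}
W_1W_2=a_1W_2+a_2W_1+U_1U_2-a_1a_2 .
\end{equation}
The three random terms on the right have bounded exponential moments at the scales $\phi_{12}$, $\phi_{21}$ and $\psi_{12}\lor\psi_{21}$, respectively. Their sum therefore has a bounded exponential moment at the smallest of these scales, which is $R$ up to a factor of two. Appendix~\ref{app_lb} carries this out.

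\section{Upper bounds}\label{sec_ub}

We now write the tests of \citet{knight2026} in a common form. For $Z\sim N(0,1)$ and $\tau>0$, let
\[
\nu_\tau=\EE\big[Z^2\,\big|\,|Z|>\tau\big],\qquad g_\tau(z)=(z^2-\nu_\tau)\one(|z|>\tau).
\]
Given a number of rows $m\in\{s_1,d_1\}$, put
\begin{equation}\label{eq_params}
L=\log\left(e\binom{d_1}{m}\right),\qquad \ell=\log\left(1+\frac L{a_2}\right),\qquad \tau=\sqrt{2\ell},
\end{equation}
and let $\bar\Y_{J,j}=m^{-1/2}\sum_{i\in J}\Y_{ij}$ for $J\in\cP_m(d_1)$ and $j\in[d_2]$. For $H>0$, consider the test
\begin{equation}\label{eq_generic}
\Delta(m,H)=
\begin{cases}
\displaystyle\one\bigg(\max_{J\in\cP_m(d_1)}\ \sum_{j=1}^{d_2}g_\tau(\bar\Y_{J,j})>KH\bigg)&\text{if }L\ge a_2,\\[14pt]
\displaystyle\one\bigg(\max_{J\in\cP_m(d_1)}\ \frac1{\sqrt{d_2}}\sum_{j=1}^{d_2}\bar\Y_{J,j}>\sqrt{KL}\bigg)&\text{if }L<a_2.
\end{cases}
\end{equation}
Taking $m=d_1$ gives the truncated $\chi^2$ and linear tests, and taking $m=s_1$ gives their Bonferroni corrected versions. Define
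\[
\beta_{21}=\frac{L_1-1}{s_1s_2}\,\one(L_1>a_2),\qquad \beta_{12}=\frac{L_2-1}{s_1s_2}\,\one(L_2>a_1).
\]
The tests $\Delta_a$ and $\Delta_c$, each with an associated rate $\rho$, are the following instances of \eqref{eq_generic}.
\begin{center}
\begin{tabular}{cccccc}
\toprule
Test&$m$&$L$&$\ell$&$H$&$\rho$\\
\midrule
$\Delta_a$&$d_1$&$1$&$a_1\phi_{12}$&$s_2\ell$&$\phi_{12}$\\
$\Delta_c$&$s_1$&$L_1$&$s_1\psi_{12}$&$s_2\ell+L$&$\psi_{12}+\beta_{21}$\\
\bottomrule
\end{tabular}
\end{center}
Exchanging rows and columns turns them into $\Delta_b$ and $\Delta_d$, with rates $\phi_{21}$ and $\psi_{21}+\beta_{12}$. The final test is the one with the smallest rate, ties being broken arbitrarily. That is, with
\[
\tilde R=\phi_{12}\land\phi_{21}\land(\psi_{12}+\beta_{21})\land(\psi_{21}+\beta_{12}),
\]
we let
\begin{equation}\label{eq_test}
\Delta^*=\begin{cases}
\Delta_a&\text{if }\tilde R=\phi_{12},\\
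\Delta_b&\text{if }\tilde R=\phi_{21},\\
\Delta_c&\text{if }\tilde R=\psi_{12}+\beta_{21},\\
\Delta_d&\text{if }\tilde R=\psi_{21}+\beta_{12}.
\end{cases}
\end{equation}
This is the test $\Delta^*$ of \citet{knight2026}, with the cutoffs of their Proposition 1. We have chosen their free constants to be $2$ in the truncation thresholds, $K$ in the cutoffs of the truncated tests, and $\sqrt K$ in the cutoffs of the linear tests.

\begin{proposition}\label{prop_ub}
If $\mu^2\ge48eKR$, then $\cR(\Delta^*,\mu)\le\eta/e$. Under the same condition, the combined test $\Delta_a\lor\Delta_b\lor\Delta_c\lor\Delta_d$ has risk at most $2\eta/e$.
\end{proposition}

The second claim of Theorem~\ref{thm_main} follows at once. The proposition is proved in Appendix~\ref{app_ub}.

\section{Comparison with existing results}\label{sec_comparison}

The two proofs differ in three places.

\paragraph{The second moment.} \citet{knight2026} bound $\EE e^{\mu^2W_1W_2}$ by dividing the parameters into regimes and, within each regime, dividing the values of one overlap into intervals. They optimize a threshold on each interval and then compare the outcome with $R$. This takes twelve lemmas, several auxiliary inequalities, and a separate argument for dense submatrices. Here the identity \eqref{eq_split} and Lemma~\ref{lem_interaction} do the same work.

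\paragraph{The tests.} Their analysis has one lemma for each of the four kinds of statistic, and relies on Lemmas 5--7 of \citet{liu2021}. Here Lemma~\ref{lem_tests} treats all four, and the two facts it needs about $g_\tau$ are proved in Lemma~\ref{lem_trunc}.

\paragraph{The inequality $\tilde R\lesssim R$.} They obtain it from the regime analysis of the lower bound. Here it follows from a bound on binomial coefficients, Lemma~\ref{lem_tech}(ii).

\medskip
Like theirs, our argument gives the rate only up to constants, so it does not recover the exact asymptotic constant of \citet{butucea2013}.

\section{Discussion}\label{sec_discussion}

\subsection{Discussion on the decomposition}

The terms of \eqref{eq_split} correspond to the tests. In $a_1W_2$ the row overlap is frozen at its mean, which mirrors the summation over all rows in $\Delta_a$. Likewise $a_2W_1$ corresponds to $\Delta_b$. The interaction $U_1U_2$ corresponds to the tests that scan over subsets.

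Centering is what allows the interaction to be bounded in terms of $\psi_{12}$ alone. For example, if $s_1=s_2=n$ and $d_1=d_2=2n$, then $\psi_{12}$ is of order $1/n$, so $\psi_{12}W_1W_2$ has mean of order $n$. Yet $\EE e^{\psi_{12}U_1U_2/4}\le2$ for all parameters. Since $U_1U_2$ is symmetric in the two indices, we may use the larger of $\psi_{12}$ and $\psi_{21}$. This explains why these two quantities enter $R$ through their sum, while $\phi_{12}$ and $\phi_{21}$ enter through their minimum.

\subsection{Conclusion and future work}

We have reduced the lower bound to three exponential moments and the upper bound to the analysis of one generic test. The adaptive procedure of \citet{knight2026} is a separate result, which we have not revisited. Another natural question concerns tensors. There the product $\prod_i(a_i+U_i)$ can still be expanded, but one would need an analogue of Lemma~\ref{lem_interaction} for three or more centered overlaps.

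\appendix

\begin{center}
\LARGE Supplementary Material
\end{center}

\section{Proof of lower bound}\label{app_lb}

Let $\X=\mu\one_{S_1\times S_2}$, where $S_1\in\cP_{s_1}(d_1)$ and $S_2\in\cP_{s_2}(d_2)$ are independent and uniform. The likelihood ratio of the resulting mixture with respect to $\pr_0$ is the average $\Lambda$ of $\exp(\langle\X,\Y\rangle-\|\X\|_F^2/2)$ over $\X$. If $\X'=\mu\one_{S_1'\times S_2'}$ is an independent copy of $\X$, then
\[
\EE_0\Lambda^2=\EE e^{\langle\X,\X'\rangle}=\EE e^{\mu^2W_1W_2},\qquad W_i=|S_i\cap S_i'|,
\]
and $W_1,W_2$ are independent. The worst-case type II error is at least the average one. Together with the Cauchy--Schwarz inequality, this gives
\begin{equation}\label{eq_second}
\cR^*(\mu)\ge1-\tfrac12\EE_0|\Lambda-1|\ge1-\tfrac12\sqrt{\EE e^{\mu^2W_1W_2}-1}.
\end{equation}

Theorem 4 of \citet{hoeffding1963} states that, for a continuous convex function $f$, the expectation of $f$ at the sum of a sample drawn without replacement from a finite population is at most the corresponding expectation for a sample drawn with replacement. Thus $\EE f(W_i)\le\EE f(B_i)$ with $B_i\sim\mathrm{Bin}(s_i,s_i/d_i)$. In particular,
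\begin{equation}\label{eq_poisson}
\EE e^{tW_i}\le\Big(1+\frac{s_i}{d_i}(e^t-1)\Big)^{s_i}\le\exp\big(a_i(e^t-1)\big)\qquad\text{for all }t\in\R.
\end{equation}

Let $U_i=W_i-a_i$ and $\psi=\psi_{12}\lor\psi_{21}$. We have the three bounds
\begin{equation}\label{eq_three}
\EE e^{\phi_{12}a_1W_2}\le e,\qquad \EE e^{\phi_{21}a_2W_1}\le e,\qquad \EE e^{\psi U_1U_2/4}\le e.
\end{equation}
The first follows from \eqref{eq_poisson}, because $a_2(e^{a_1\phi_{12}}-1)=1$ by \eqref{eq_rates}. The second is symmetric, and the third follows from Lemma~\ref{lem_interaction} below.

Now suppose that $\mu^2\le(1-\eta)^2R/10$, and set
\[
p_1=\frac{\mu^2}{\phi_{12}},\qquad p_2=\frac{\mu^2}{\phi_{21}},\qquad p_3=\frac{4\mu^2}{\psi}.
\]
Since $R\le\phi_{12}\land\phi_{21}\land2\psi$, we have $p_1+p_2+p_3\le10\mu^2/R\le(1-\eta)^2\le1$. Drop the term $-a_1a_2$ from \eqref{eq_split}, and apply H\"older's inequality and \eqref{eq_three}:
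\[
\EE e^{\mu^2W_1W_2}
\le\EE\Big[\big(e^{\phi_{12}a_1W_2}\big)^{p_1}\big(e^{\phi_{21}a_2W_1}\big)^{p_2}\big(e^{\psi U_1U_2/4}\big)^{p_3}\Big]
\le e^{p_1+p_2+p_3}\le e^{(1-\eta)^2}.
\]
As $e^y-1\le2y$ on $[0,1]$, inequality \eqref{eq_second} yields $\cR^*(\mu)\ge1-(1-\eta)/\sqrt2>\eta$. This proves the first claim of Theorem~\ref{thm_main}. \qed

\subsection{Lemma for proof of lower bound}

\begin{lemma}\label{lem_interaction}
We have $\EE e^{\psi_{12}U_1U_2/4}\le2$ and $\EE e^{\psi_{21}U_1U_2/4}\le2$.
\end{lemma}

\begin{proof}
By symmetry it is enough to prove the first bound. For $t\ge0$ and $|x|\le1$, inequality \eqref{eq_poisson} and Lemma~\ref{lem_tech}(i) give
\begin{equation}\label{eq_centered}
\EE e^{xtU_i}\le\exp\big(a_i(e^{xt}-1-xt)\big)\le\exp\big(x^2a_i(e^t-1)\big).
\end{equation}
Let $V=U_1/s_1$. Then $|V|\le1$, because $W_1$ and $a_1$ both lie in $[0,s_1]$. We use \eqref{eq_centered} once for each overlap.

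First take $i=2$, $t=s_1\psi_{12}$ and $x=V/4$, conditionally on $V$. Since $a_2(e^t-1)=L_1$ by \eqref{eq_rates},
\[
\EE e^{\psi_{12}U_1U_2/4}\le\EE e^{L_1V^2/16}.
\]
Next take $i=1$ and $t=L_1/s_1$. Since $a_1(e^t-1)\le eL_1$ by Lemma~\ref{lem_tech}(ii),
\begin{equation}\label{eq_subg}
\EE e^{xL_1V}\le\exp(eL_1x^2)
\end{equation}
for $|x|\le1$. This bound also holds for $|x|>1$, where $xV\le|x|\le x^2$.

Finally, let $G\sim N(0,1)$ be independent of $V$. Integrating first over $G$, and then instead over $V$ using \eqref{eq_subg} with $x=G/\sqrt{8L_1}$, we obtain
\[
\EE e^{L_1V^2/16}=\EE e^{GV\sqrt{L_1/8}}\le\EE\exp(eG^2/8)=(1-e/4)^{-1/2}<2.\qedhere
\]
\end{proof}

\section{Proof of upper bound}\label{app_ub}

\subsection{Analysis of the truncated $\chi^2$ statistic}

\begin{lemma}\label{lem_trunc}
Let $L$ and $\tau$ be as in \eqref{eq_params}, and write $g=g_\tau$.
\begin{enumerate}
\item[(i)] $g(z)\ge z^2-\tau^2-2$ for all $z\in\R$.
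\item[(ii)] If $Z_1,\dots,Z_n$ are independent $N(0,1)$ variables with $n\le d_2$, then for either sign and every $u>0$,
\[
\pr\bigg(\pm\sum_{j=1}^ng(Z_j)>u(s_2+L)\bigg)\le e^{-(u/4-3)L}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Z\sim N(0,1)$. The density of $Z^2$ is proportional to $y^{-1/2}e^{-y/2}$, so
\[
\pr(Z^2>v+w)\le e^{-w/2}\,\pr(Z^2>v)\qquad\text{for }v,w\ge0.
\]
Taking $v=0$ gives $p:=\pr(|Z|>\tau)\le e^{-\tau^2/2}\le a_2/L$. Taking $v=\tau^2$ shows that, given $|Z|>\tau$, the excess $\xi=Z^2-\tau^2$ is stochastically dominated by an exponential variable of mean $2$. Hence $\tau^2\le\nu_\tau\le\tau^2+2$. This proves (i) for $|z|>\tau$. For $|z|\le\tau$, the right side of (i) is negative and $g(z)=0$.

On the event $|Z|>\tau$ we have $|g(Z)|\le\xi+2$, so the conditional mean of $e^{|g(Z)|/4}$ is at most $2\sqrt e<4$. Off this event $g(Z)=0$. Since $\EE g(Z)=0$, Lemma~\ref{lem_tech}(i) gives, for $|x|\le1$,
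\[
\EE e^{xg(Z)/4}\le1+x^2\,\EE\big[e^{|g(Z)|/4}-1\big]\le1+3px^2\le e^{3px^2}.
\]
Choose $x=\pm L/(s_2+L)$. Then $npx^2\le(s_2^2/L)x^2\le L$, and Markov's inequality bounds the probability in (ii) by $\exp(-uL/4+3L)$.
\end{proof}

\subsection{Analysis of the constituent tests}

\begin{lemma}\label{lem_tests}
Let $\Delta$ be one of $\Delta_a,\Delta_b,\Delta_c,\Delta_d$, and let $\rho$ be its rate. The type I error of $\Delta$ is at most $\eta/(3e)$. If $\mu^2\ge48K\rho$, its type II error is at most $2\eta/(3e)$ for every $\X\in\Theta(\mu)$.
\end{lemma}

\begin{proof}
By symmetry we may assume that $\Delta$ is $\Delta_a$ or $\Delta_c$, with $m,L,\ell,H$ as in Section~\ref{sec_ub}. Put $\rho'=s_1^2\rho/m$. Thus $\rho'=\ell$ for $\Delta_a$ and $\rho'=\ell+s_1\beta_{21}$ for $\Delta_c$. We first check that
\begin{equation}\label{eq_H}
L\ge a_2\quad\Longrightarrow\quad \ell>\tfrac23\quad\text{and}\quad\tfrac13(s_2+L)\le H\le3s_2\rho'.
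\end{equation}
Indeed $\ell\ge\log2>2/3$, and the bounds on $H$ are then immediate, except for the upper one for $\Delta_c$. For that one, note that $L=1+s_1s_2\beta_{21}$ if $L>a_2$, while $L\le s_2$ if $L=a_2$. In both cases $H\le s_2\ell+s_2+s_1s_2\beta_{21}\le3s_2\rho'$.

Let $h=KH$ and $\eps=(\eta/3)e^{-L}$. We will use two tail bounds. A standard normal variable exceeds $\sqrt{KL}$ with probability at most $e^{-KL/2}\le\eps$. If $L\ge a_2$, then \eqref{eq_H} and Lemma~\ref{lem_trunc}(ii) with $u=K/3$ show that any sum $T$ of at most $d_2$ independent copies of $g_\tau(Z)$, $Z\sim N(0,1)$, satisfies
\begin{equation}\label{eq_null}
\pr(\pm T>h)\le e^{-(1+\log(3/\eta))L}\le\eps.
\end{equation}

\emph{Type I error.} Under $H_0$, each set $J$ in \eqref{eq_generic} causes a rejection with probability at most $\eps$. There are $e^{L-1}$ such sets, so the error is at most $\eta/(3e)$.

\emph{Type II error.} Let $\X\in\Theta(\mu)$ have support $S_1\times S_2$, and fix $J\in\cP_m(d_1)$ containing $S_1$. The variables $Z_j=\bar\Y_{J,j}$ are independent and normal with variance one. Their means vanish outside $S_2$. On $S_2$ their means are at least $\theta=s_1\mu/\sqrt m$, and $\theta^2\ge48K\rho'$ by assumption.

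If $L<a_2$, then $\rho'\ge\ell\ge L/(2a_2)$. The statistic $d_2^{-1/2}\sum_jZ_j$ is normal with variance one and mean at least $\theta\sqrt{a_2}\ge2\sqrt{KL}$. The test therefore accepts with probability at most $\eps$.

If $L\ge a_2$, consider $M=s_2^{-1/2}\sum_{j\in S_2}Z_j$, which is normal with variance one. By \eqref{eq_H}, its mean is at least $\theta\sqrt{s_2}\ge4\sqrt h$, and $\sqrt{KL}\le2\sqrt h$. So with probability at least $1-2\eps$ we have both $M\ge2\sqrt h$ and, by \eqref{eq_null}, $\sum_{j\notin S_2}g_\tau(Z_j)\ge-h$. On this event, Lemma~\ref{lem_trunc}(i) and the inequality $\sum_{j\in S_2}Z_j^2\ge M^2$ give
\[
\sum_{j=1}^{d_2}g_\tau(Z_j)\ge M^2-s_2(2\ell+2)-h\ge3h-5s_2\ell>h.
\]
Here we used $\ell>2/3$ and $5s_2\ell\le5H<h$. The test thus rejects on this event.

In both cases the type II error is at most $2\eps\le2\eta/(3e)$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop_ub}}

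We claim that $\tilde R\le eR$. By symmetry, assume that $L_1\le L_2$. Lemma~\ref{lem_tech}(ii) and Bernoulli's inequality $1+ey\le(1+y)^e$ give
\[
\beta_{21}\le\frac{L_1}{s_1s_2}\le\frac1{s_2}\log\Big(1+\frac{eL_1}{a_1}\Big)\le\frac e{s_2}\log\Big(1+\frac{L_2}{a_1}\Big)=e\psi_{21}.
\]
Hence $\psi_{12}+\beta_{21}\le e(\psi_{12}+\psi_{21})$, and the claim follows.

If $\mu^2\ge48eKR$, then $\mu^2\ge48K\tilde R$. The test $\Delta^*$ has rate $\tilde R$, so Lemma~\ref{lem_tests} bounds its risk by $\eta/e$. The combined test has type I error at most $4\eta/(3e)$ and rejects whenever $\Delta^*$ does, so its risk is at most $2\eta/e$. \qed

\section{Additional technical lemma}\label{app_tech}

\begin{lemma}\label{lem_tech}
The following inequalities hold.
\begin{enumerate}
\item[(i)] $e^{xy}-1-xy\le x^2(e^{|y|}-1)$ for $|x|\le1$ and $y\in\R$.
\item[(ii)] $a_i(e^{L_i/s_i}-1)\le eL_i$ for $i\in\{1,2\}$.
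\end{enumerate}
\end{lemma}

\begin{proof}
For (i), the left side equals $\sum_{k\ge2}(xy)^k/k!$, which is at most $x^2\sum_{k\ge2}|y|^k/k!$.

For (ii), we drop the index $i$. From $\log s!\ge\int_1^s\log t\,dt=s\log s-s+1$ we get
\[
e^L=e\binom ds\le\frac{e\,d^s}{s!}\le\Big(\frac{ed}s\Big)^s,\qquad\text{so that}\qquad e^{L/s}\le\frac{ed}{s}=\frac{es}{a}.
\]
Since $e^y-1\le ye^y$, it follows that $a(e^{L/s}-1)\le a\,(L/s)(es/a)=eL$.
\end{proof}

\end{document}
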